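\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{{\mathbb F}_p}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bT}{{\bf T}}
\newcommand{\A}{{\cal A}_p}
\newcommand{\St}{{\rm St}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title{Linking first occurrences over $\F$\\ beyond the $\bT$-regular case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. For every irreducible representation $L(\lambda)$ of $M_n(\F)$, we show that a Steenrod operation links the first occurrence of $L(\lambda)$ as a submodule of $\F[x_1,\ldots,x_n]$ to a composition factor whose degree is given by the Mullineux conjugate of $\lambda'$. Minh and Walker proved this for $\bT$-regular $\lambda$. The source need not be the first occurrence as a composition factor, but its degree is asymptotically least for almost all $\lambda$ as $p\to\infty$. We link the first occurrence itself for all $\lambda$ when $n\le 3$, and for new families in every rank, with a formula for its degree. These families include $\det^k$ for $n-2\le k\le p-n$.
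\end{abstract}

\section{Introduction}\label{intro}

The purpose of this paper is to remove the hypothesis of $\bT$-regularity from the linking theorem of Minh and Walker \cite{MW}. Let $p$ be an odd prime. The semigroup $M_n=M_n(\F)$ acts on the right of $\bP=\F[x_1,\ldots,x_n]=\bigoplus_d\bP^d$, and this commutes with the left action of the algebra $\A$ of reduced powers. The irreducible $\F[M_n]$-modules $L(\lambda)$ are indexed by the column $p$-regular partitions, those with $0\le\lambda_i-\lambda_{i+1}\le p-1$ for $1\le i\le n$, where $\lambda_{n+1}=0$. Write $\lambda'$ for the conjugate partition, and put
$$
w(k)=\det\bigl(x_j^{p^{i-1}}\bigr)_{1\le i,j\le k},\qquad w(\lambda')=\prod_j w(\lambda'_j).
$$
The polynomial $w(\lambda')$ generates the first occurrence of $L(\lambda)$ as a submodule of $\bP$ \cite{DW96,MT}. Let $d_c(\lambda)$ be the least degree in which $L(\lambda)$ is a composition factor. We say that $L(\lambda)$ is {\em linked} if $\theta v=w(\lambda')$ for some $\theta\in\A$ and some $v\in\bP^{d_c(\lambda)}$.

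For $p=2$, Walker and Wood \cite{WW} proved that every $L(\lambda)$ is linked. For odd $p$, Minh and Walker \cite[Theorem 5.7]{MW} proved that $L(\lambda)$ is linked if $\lambda$ is {\em $\bT$-regular}, which means that each open interval $((k-1)(p-1),k(p-1))$ contains at most one part of $\lambda$. On the evidence of calculations for $n\le3$, they suggested that every $L(\lambda)$ may be linked.

Our main result, Theorem \ref{main}, applies to every $\lambda$. Let $\gamma$ be the Mullineux conjugate of $\lambda'$, and let $d_m(\lambda)=\sum_i p^{i-1}\gamma_i$. We show that $w(\lambda')$ is the image under a Steenrod operation of a polynomial of degree $d_m(\lambda)$. For $\bT$-regular $\lambda$ this is the degree found in \cite{MW}. In general $d_m(\lambda)$ is the first occurrence degree in the lowest term of the digit sum filtration of $\bP$ which contains $L(\lambda)$.

The degree $d_c(\lambda)$ can be smaller than $d_m(\lambda)$. Our second result, Theorem \ref{first}, determines $d_c(\lambda)$ and proves that $L(\lambda)$ is linked for all $\lambda$ when $n\le3$, and for two further families when $n$ is arbitrary. The powers $\det^k$ with $1\le k\le p-3$ are singled out in \cite{MW} as a difficult case, and they give a good illustration. Put $p_n=(p^n-1)/(p-1)$.

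\begin{theorem}\label{det}
Let $n\ge3$ and $n-2\le k\le p-n$. Then $\det^k$ first occurs as a composition factor of $\bP$ in degree
$$
kp_n-(n-2)p^{n-1}+2p_{n-1}-n,
$$
and it occurs once in this degree. The Milnor basis element $P(p^{n-2}-1,p^{n-3}-1,\ldots,p-1)$ maps a polynomial of this degree to $w(n)^k$.
\end{theorem}

We do not prove that every $L(\lambda)$ is linked; this remains open for $n\ge4$. For the remaining $\lambda$ we have Theorem \ref{main}, and Corollary \ref{asym} shows that its degree is asymptotic to $d_c(\lambda)$ for almost all $\lambda$ when $n$ is fixed and $p\to\infty$. Unlike \cite{MW}, we do not give a closed formula for the operation in general.

The paper is arranged as follows. Section \ref{prelim} collects the facts needed about Steenrod operations and polynomial representations. Section \ref{products} proves a result on products which drives the whole argument. The main theorems are stated in Section \ref{results}, and Theorem \ref{main} is proved in Section \ref{proofmain}. Section \ref{lower} gives lower bounds for $d_c(\lambda)$. Section \ref{free} gives upper bounds, using freeness over a finite subalgebra of $\A$. The two are compared in Section \ref{prooffirst}.

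Several of the ingredients have a history. The relation between truncated symmetric powers and the Mullineux map is known; see \cite{DW96,DG}. Coefficient functions were applied to the first occurrence problem by Tri, as reported in \cite[Section 1]{MW}. Tensor products with the Steinberg module were used by Wan and Wang \cite{WanWang} to compute multiplicities near the Steinberg weight, extending results of Carlisle and Walker \cite{CW}. The idea that summands of $\bP$ are free over finite subalgebras of $\A$ goes back to Mitchell \cite{Mitchell}. The degree $d_c$ was already known for $\det^{p-2}$ \cite{Carlisle}, and the composition factors for $n=3$ were studied in \cite{DW92}; in these cases our contribution is the linking operation.

\section{Preliminary results}\label{prelim}

Throughout, $\lambda$ is a column $p$-regular partition with at most $n$ parts. We grade $\A$ by the amount by which an operation raises degree.

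Let $\xi(x)=\sum_{i\ge0}\xi_ix^{p^i}$, with indeterminate coefficients. For $f\in\bP^d$ write
\begin{equation}\label{total}
f(\xi(x_1),\ldots,\xi(x_n))=\sum_m\xi^mf_m,
\end{equation}
where $m=(m_0,m_1,\ldots)$ runs over sequences with sum $d$. By \cite{Milnor}, $f_m=P(m_1,m_2,\ldots)f$, and the $f_m$ span $\A f$. We call $m$ {\em truncated} if $m_i\le p-1$ for all $i$.

Let $F_k\subset\bP$ be the span of all products of at most $k$ factors $\ell^{p^j}$, where $\ell$ is a linear form. Equivalently, $F_k$ is spanned by the monomials in which the base $p$ digits of the exponents add up to at most $k$. It is stable under $M_n$ and $\A$, and $F_kF_l\subset F_{k+l}$.

Let $\bT=\bP/(x_1^p,\ldots,x_n^p)$. For a finite sequence $\omega$ of non-negative integers put
$$
\bT^\omega=\bT^{\omega_1}\otimes\bT^{\omega_2}\otimes\cdots,\qquad
d(\omega)=\sum_ip^{i-1}\omega_i,\qquad S_k(\omega)=\sum_{i>k}\omega_i,
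$$
and $|\omega|=S_0(\omega)$. As in \cite{CK}, the maps $f_1\otimes f_2\otimes\cdots\mapsto f_1f_2^p\cdots$ induce an isomorphism of $M_n$-modules
\begin{equation}\label{gr}
(F_k\cap\bP^d)/(F_{k-1}\cap\bP^d)\cong\bigoplus_{|\omega|=k,\ d(\omega)=d}\bT^\omega .
\end{equation}
We shall often use the identity
\begin{equation}\label{tails}
d(\omega)=S_0(\omega)+\sum_{k\ge1}(p^k-p^{k-1})S_k(\omega).
\end{equation}

The modules $\bT^\omega$ are also polynomial modules for the algebraic group $GL_n$. The simple polynomial modules $L(\nu)$ are indexed by all partitions $\nu$ with at most $n$ parts. A {\em polynomial factor} will mean a composition factor for the algebraic group, and a {\em factor} will mean a composition factor for the finite semigroup $M_n$. The multiplicity of $L(\nu)$ as a polynomial factor of $\bT^\omega$ does not depend on $n$, provided that $\nu$ has at most $n$ parts \cite[Section 6.5]{Green}.

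Write $\nu=\nu^0+p\nu^1$, where $\nu^0$ is column $p$-regular and $\nu^1$ is a partition. By Steinberg's tensor product theorem, $L(\nu)\cong L(\nu^0)\otimes L(\nu^1)$ as $M_n$-modules. We write $\nu\to\kappa$ if $\nu^1\ne0$ and $L(\kappa)$ is a polynomial factor of $L(\nu^0)\otimes L(\nu^1)$. In this case $|\kappa|<|\nu|$. Thus $L(\lambda)$ is a factor of $L(\nu)$ if and only if there is a chain $\nu\to\cdots\to\lambda$, possibly of length zero. In particular, $L(\lambda)$ is not a factor of $\bT^\omega$ if $|\omega|<|\lambda|$, and its two multiplicities in $\bT^\omega$ agree if $|\omega|=|\lambda|$.

Let $\rho=(n-1,\ldots,1,0)$, and let $\chi(\mu)$ be the Weyl character of $\mu\in\Z^n$. We use Brauer's formula
$$
\chi(\mu)\sum_\beta c_\beta e^\beta=\sum_\beta c_\beta\chi(\mu+\beta),
$$
valid when $\sum c_\beta e^\beta$ is symmetric. We also use the linkage principle \cite[II.6]{Jantzen}. It states that if $L(\kappa)$ appears in $\chi(\mu)$, then $\kappa+\rho$ is congruent mod $p$ to a permutation of $\mu+\rho$, and that every module is the direct sum of its parts in these linkage classes. Define
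$$
r(\nu)=\min_{1\le i\le n}\bigl((\nu_i+n-i)\bmod p\bigr),\qquad h(\nu)=\nu_1+(p-1)r(\nu),
$$
with residues taken in $\{0,\ldots,p-1\}$. The function $r$ is constant on linkage classes.

Let $\gamma=\gamma(\lambda)$ be the Mullineux conjugate of $\lambda'$. It is defined by $D^\gamma\cong D^{\lambda'}\otimes\sgn$, in James's notation for the simple modules of the symmetric group. Put $d_m(\lambda)=d(\gamma)$. Xu's algorithm \cite{Xu}, \cite[Section 6]{BK} computes $\gamma$ column by column. Define $j_n,\ldots,j_1$ in turn by
$$
j_i=\begin{cases}0&\text{if $p$ divides $\lambda_i+j_{i+1}+\cdots+j_n$},\\ 1&\text{otherwise}.\end{cases}
$$
Then the first column of $\gamma$ has $\sum j_i$ boxes, and the other columns form $\gamma(\lambda_1-j_1,\ldots,\lambda_n-j_n)$. All the $j_i$ equal $1$ exactly when $r(\lambda)>0$, and the step then lowers $r$ by $1$. Hence $\gamma$ has at most $n$ parts, and
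\begin{equation}\label{gamman}
\gamma_n=r(\lambda).
\end{equation}

The next lemma is well known (cf.\ \cite[Proposition 1.5.2]{DG}).

\begin{lemma}\label{mull}
The module $L(\lambda)$ is a polynomial factor of $\bT^\gamma$ with multiplicity one. If it is a polynomial factor of $\bT^\omega$, then $\gamma$ dominates the decreasing rearrangement of $\omega$. In particular $S_k(\omega)\ge S_k(\gamma)$ for all $k$.
\end{lemma}

\begin{proof}
We may take $n\ge|\lambda|$. The Schur functor sends $\bT^\omega$ to the permutation module $M^\omega$. It sends $L(\lambda)$ to $D^{\lambda'}\otimes\sgn=D^\gamma$, and no other simple module has this image \cite[Section 6.4]{Green}. Now apply \cite[Theorem 12.1]{James}.
\end{proof}

Since $L(\lambda)$ is absolutely irreducible, there is a primitive idempotent $e\in\F[M_n]$ with $w(\lambda')e=w(\lambda')$. For each finite-dimensional $M_n$-module $X$, $\dim Xe$ is the multiplicity of $L(\lambda)$ in $X$. The space $\bP e$ is an $\A$-module summand of $\bP$.

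Let $H_d$ be the $\A$-submodule of $\bP$ generated by the polynomials of degree at most $d$. Let $H_{d,k}$ be the $\A$-submodule generated by those which also lie in $F_k$. Thus $H_d=H_{d,d}$.

\begin{lemma}\label{reduce}
Suppose that $w(\lambda')\in H_d$, that $L(\lambda)$ is not a factor of $\bP$ in degrees less than $d$, and that it occurs at most once in $\bP^d$. Then $d_c(\lambda)=d$ and $L(\lambda)$ is linked.
\end{lemma}

\begin{proof}
We have $w(\lambda')\in H_de=\A(\bP^de)$, and $\dim\bP^de\le1$.
\end{proof}

\section{Products with truncated powers}\label{products}

Let $C^a\subset\bP$ be the span of the polynomials $f_m$, where $f\in\bP^a$ and $m$ is truncated. In this section we show that multiplication by $C^a$ sends $H_b$ into $H_{a+pb}$. The proof rests on a lemma from commutative algebra.

\begin{lemma}\label{kernel}
Let $\Psi:\F[\xi_i,\eta_i:i\ge0]\to\F[s,t,\xi_i:i\ge0]$ be the algebra map which fixes each $\xi_i$ and sends $\eta_i$ to $s\xi_i+t\xi_{i-1}^p$, where $\xi_{-1}=0$. Then $\ker\Psi\subset(\xi_0^p,\xi_1^p,\ldots)$.
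\end{lemma}

\begin{proof}
It is enough to work in $R=\F[\xi_i,\eta_i:0\le i<c]$ for each $c\ge3$. Let $I$ be the ideal of $3\times3$ minors of
$$
\begin{pmatrix}\xi_0&\xi_1&\cdots&\xi_{c-1}\\ 0&\xi_0^p&\cdots&\xi_{c-2}^p\\ \eta_0&\eta_1&\cdots&\eta_{c-1}\end{pmatrix}.
$$
Then $I\subset\ker\Psi$, and expansion along the second row gives $I\subset(\xi_0^p,\xi_1^p,\ldots)$. We show that $I=\ker\Psi$.

Let $Z$ be the zero set of $I$ over $\overline{\mathbb F}_p$. The first two rows are dependent only when $\xi_0=\cdots=\xi_{c-2}=0$, and this locus has dimension $c+1$. At the other points of $Z$, the third row lies in the plane spanned by the first two. Hence
$$
\dim Z\le c+2,\qquad \dim\bigl(Z\cap\{\xi_0=0\}\bigr)\le c+1.
$$
So $I$ has height $c-2$, the largest possible for the maximal minors of a $3\times c$ matrix. Such an ideal in a polynomial ring is unmixed \cite{EN}. All its associated primes therefore have dimension $c+2$, and $\xi_0$ is not a zero divisor in $R/I$.

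Now invert $\xi_0$. The equations $\eta_0=s\xi_0$ and $\eta_1=s\xi_1+t\xi_0^p$ define $s$ and $t$ in $R[\xi_0^{-1}]$. The minor on columns $0,1,i$ then gives $\eta_i\equiv s\xi_i+t\xi_{i-1}^p$ mod $I$. Hence $\Psi$ induces an isomorphism from $(R/I)[\xi_0^{-1}]$ to $\F[s,t,\xi_0^{\pm1},\xi_1,\ldots,\xi_{c-1}]$, and so is injective on $R/I$.
\end{proof}

\begin{proposition}\label{product}
Let $f\in\bP^a$ and $g\in\bP^b$. If $m$ is truncated and $m'$ is arbitrary, then
$$
f_m\,g_{m'}\in\sum_{i=0}^b\A(f\cdot P^ig).
$$
Consequently $C^a\cdot H_{b,k}\subset H_{a+pb,\,a+k}$ for all $a,b,k$.
\end{proposition}

\begin{proof}
We have $g(sx_1+tx_1^p,\ldots,sx_n+tx_n^p)=\sum_is^{b-i}t^iP^ig$. Multiply by $f$ and substitute $\xi(x_j)$ for each $x_j$. Since $s\xi(x)+t\xi(x)^p=\sum_i\Psi(\eta_i)x^{p^i}$, the result is
$$
\sum_{l,l'}\Psi(\xi^l\eta^{l'})\,f_l\,g_{l'}=\sum_{i=0}^bs^{b-i}t^i\sum_l\xi^l\,(f\cdot P^ig)_l .
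$$
In each degree in the $x_j$, both sums are finite. By Lemma \ref{kernel}, the linear functional `coefficient of $\xi^m\eta^{m'}$' vanishes on $\ker\Psi$. It therefore has the form $\phi\circ\Psi$ for some linear functional $\phi$. Applying $\phi$ in the degree of $f_mg_{m'}$ gives the first statement.

If $g\in F_k$ and $i\le b$, then $f\cdot P^ig$ lies in $F_{a+k}$ and has degree at most $a+pb$. This gives the second statement.
\end{proof}

\section{Linking for general representations}\label{results}

We now state the main results. Recall that $\gamma$ is the Mullineux conjugate of $\lambda'$ and that $d_m(\lambda)=\sum_ip^{i-1}\gamma_i$.

\begin{theorem}\label{main}
Let $\lambda$ be any column $p$-regular partition. Then $L(\lambda)$ is not a factor of $F_{|\lambda|-1}$. It first occurs as a factor of $F_{|\lambda|}$ in degree $d_m(\lambda)$, and it occurs once in that degree. There are a polynomial $v\in F_{|\lambda|}$ of degree $d_m(\lambda)$ and an operation $\theta\in\A$ such that
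$$
\theta v=w(\lambda').
$$
\end{theorem}

The operation $\theta$ maps the $M_n$-module generated by $v$ onto the first submodule occurrence of $L(\lambda)$.

To state the second theorem, put $y=\lambda-(p-1)\rho$. Then $y_1\le\cdots\le y_n=\lambda_n$, and $r=r(\lambda)$ is the least of the residues of the $y_i$ mod $p$. Suppose that $r=y_j$ for some $j$. Let $z_1\le\cdots\le z_{n-1}$ be the sequence obtained from $y$ by deleting $y_j$, and define
\begin{equation}\label{dstar}
d^*(\lambda)=p^{n-1}r+\sum_{i=1}^{n-1}p^{n-1-i}z_i+p_n-n.
\end{equation}

\begin{theorem}\label{first}
Let $\lambda$ be column $p$-regular of length $n$. Then $L(\lambda)$ is linked in each of the following cases.
\begin{itemize}
\item[\rm(i)] $\gamma$ has at most two parts, or $\lambda$ is $\bT$-regular. Here $d_c(\lambda)=d_m(\lambda)$.
\item[\rm(ii)] $n\ge2$, $\lambda_n\le p-2$, $h(\lambda)\ge(n-2)(p-1)$, and $r(\lambda)=y_j$ for some $j$. Here $d_c(\lambda)=d^*(\lambda)$.
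\item[\rm(iii)] $n\le3$.
\end{itemize}
In cases {\rm(i)} and {\rm(ii)}, $L(\lambda)$ occurs once in degree $d_c(\lambda)$.
\end{theorem}

The $\bT$-regular part of (i) is the case treated in \cite{MW}.

\begin{example}
Let $\lambda=((p-2)^k,a,b)$ with $p-2\ge a\ge b\ge0$. Xu's algorithm shows that $\gamma$ has at most two parts, so (i) applies. This includes $\det^{p-2}$.

Case (ii) applies whenever $\lambda_1\le p-n$ and $\lambda_n\ge n-2$, with $j=n$. For these partitions $\gamma=\lambda$, so that Theorem \ref{main} gives nothing, but $d_c(\lambda)<d_m(\lambda)$ if $n\ge3$. For instance, if $n=3$ and $p\ge5$, then $\det$ has $d_c=3p$ and $d_m=p^2+p+1$.
\end{example}

\begin{remark}
The residues of $y_1,\ldots,y_n$ determine $\lambda$, and they can be chosen freely. We have $r=y_j$ exactly when the $j$th residue is the least and the residues from the $j$th onwards are weakly increasing. So for fixed $n$ and $p\to\infty$, the proportion of partitions covered by (ii) tends to $\frac1n\sum_{i=0}^{n-1}1/i!$. The proportion of $\bT$-regular partitions tends to $1/n!$.
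\end{remark}

\begin{corollary}\label{asym}
If $n\ge2$, $\lambda_n\le p-2$ and $r=r(\lambda)\ge n-2$, then
$$
(r-n+2)(p^{n-1}-1)\le d_c(\lambda)\le d_m(\lambda)\le\bigl(r+\tfrac12n(n+1)\bigr)p^{n-1}.
$$
Hence for fixed $n$ and $p\to\infty$, $d_m(\lambda)/d_c(\lambda)\to1$ uniformly on a set of partitions whose proportion tends to $1$.
\end{corollary}

Finally, let $\beta_k$ be the number of boxes in the $k$th block of $p-1$ columns of $\lambda$. Carlisle and Walker \cite{CW} showed that $d_c(\lambda)\ge d(\beta)$. The following statement is conjectured in \cite[Section 5]{MW}, and it comes out of the same arguments.

\begin{proposition}\label{conj}
We have $d_c(\lambda)=d(\beta)$ if and only if $\lambda$ is $\bT$-regular.
\end{proposition}

\section{Proof of the linking theorem}\label{proofmain}

The coefficient space of a polynomial module is the span of its matrix coefficients, regarded as polynomials in the entries of a generic $n\times n$ matrix $X=(X_{ij})$. The coefficient space of a tensor product is the product of the coefficient spaces. The coefficient space of a subquotient is contained in that of the whole module.

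\begin{lemma}\label{coeff}
If $L(\lambda)$ is a polynomial factor of $\bT^\omega$, then $w(\lambda')\in C^{\omega_1}C^{\omega_2}\cdots$.
\end{lemma}

\begin{proof}
The coefficient space of $\bT^a$ is spanned by the coefficients of truncated monomials $\xi^m$ in
$$
f\Bigl(\sum_{i=1}^n\xi_{i-1}X_{i1},\ldots,\sum_{i=1}^n\xi_{i-1}X_{in}\Bigr),\qquad f\in\bP^a.
$$
Under the specialization $X_{ij}=x_j^{p^{i-1}}$ these become polynomials $f_m\in C^a$. So the coefficient space of $L(\lambda)$ specializes into $C^{\omega_1}C^{\omega_2}\cdots$.

The diagonal matrix coefficient of the highest weight vector of $L(\lambda)$ is the product of the leading principal minors of $X$ of orders $\lambda'_1,\lambda'_2,\ldots$, since the two functions agree on the big cell. This product specializes to $w(\lambda')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{gr}), $F_{|\lambda|-1}e=0$. By (\ref{gr}), (\ref{tails}) and Lemma \ref{mull}, the space $F_{|\lambda|}e$ is zero in degrees below $d(\gamma)$ and has dimension one in degree $d(\gamma)$. Let $v$ span it in this degree.

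By Lemmas \ref{mull} and \ref{coeff}, $w(\lambda')\in C^{\gamma_1}\cdots C^{\gamma_n}$. Start from $1\in H_{0,0}$, and apply Proposition \ref{product} to the factors from right to left. This gives $w(\lambda')\in H_{d(\gamma),|\lambda|}$. Therefore
$$
w(\lambda')=w(\lambda')e\in H_{d(\gamma),|\lambda|}\,e=\A v.\qedhere
$$
\end{proof}

\section{Lower bounds for the first occurrence}\label{lower}

We begin with three functions which cannot increase along a chain $\nu\to\cdots\to\lambda$. One is $h$. The second is
$$
b_k(\nu)=\sum_i\max\bigl(\nu_i-k(p-1),0\bigr),
$$
so that $b_k(\lambda)=S_k(\beta)$. For the third, put $V=\bP^1$ and let $\sigma(\nu)$ be the least $s$ such that $L(\nu)$ is a polynomial factor of $\bT^a\otimes V^{\otimes s}$ for some $a$. By Lemma \ref{mull}, $\sigma(\lambda)\ge S_1(\gamma)$.

If $L(\nu)$ is a polynomial factor of $\bT^\omega$, then
\begin{equation}\label{start}
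b_k(\nu)\le S_k(\omega),\qquad\sigma(\nu)\le S_1(\omega).
\end{equation}
The first inequality holds because $\nu$ is a weight of $\bT^\omega$ and the weights of $\bT$ have entries at most $p-1$. The second holds because $\bT^{\omega_2}\otimes\bT^{\omega_3}\otimes\cdots$ is a quotient of a tensor power of $V$.

\begin{lemma}\label{mono}
If $\nu\to\kappa$, then $b_k(\kappa)\le b_k(\nu)$, $h(\kappa)\le h(\nu)$ and $\sigma(\kappa)\le\sigma(\nu)$.
\end{lemma}

\begin{proof}
The partition $\kappa$ is dominated by $\nu^0+\nu^1$. Since $b_k$ is symmetric and convex, $b_k(\kappa)\le b_k(\nu^0+\nu^1)\le b_k(\nu)$.

By Brauer's formula, $L(\kappa)$ appears in $\chi(\nu^0+\mu)$ for some weight $\mu$ of $L(\nu^1)$. As $0\le\mu_i\le\nu^1_1$, linkage gives $r(\kappa)\le r(\nu^0)+\nu_1^1=r(\nu)+\nu_1^1$. Also $\kappa_1\le\nu_1^0+\nu_1^1$. Hence $h(\kappa)\le h(\nu)$.

Let $L(\nu)$ be a polynomial factor of $\bT^a\otimes V^{\otimes s}$. Work in $2n$ variables and restrict to $GL_n\times GL_n$. By Steinberg's theorem, the outer product $L(\nu^0)\boxtimes L(p\nu^1)$ is a composition factor of $L(\nu)$. It is therefore a composition factor of some
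$$
(\bT^{a'}\otimes V^{\otimes s'})\boxtimes(\bT^{a''}\otimes V^{\otimes s''}),\qquad s'+s''=s.
$$
By (\ref{start}), $s''\ge b_1(p\nu^1)\ge|\nu^1|$. Since $L(\nu^1)$ is a polynomial factor of $V^{\otimes|\nu^1|}$, we obtain $\sigma(\kappa)\le s'+|\nu^1|\le s$.
\end{proof}

\begin{corollary}\label{tailbound}
If $L(\lambda)$ is a factor of $\bT^\omega$, then $S_k(\omega)\ge S_k(\beta)$ for all $k\ge0$, and $S_1(\omega)\ge S_1(\gamma)$. \qed
\end{corollary}

The first of these bounds is the one behind the inequality of \cite{CW}. For Theorem \ref{first}(ii) we need a finer estimate, which comes from a character calculation.

Let $\Omega$ be the set of $\mu\in\Z^n$ which lie in the convex hull of the permutations of $y$ and are congruent mod $p$ to a permutation of $y$. For $\mu\in\Omega$ and $k\in\Z$ put $a=\mu_n+pk$. Call the pair $(\mu,k)$ {\em allowed} if $0\le k\le a$. For an allowed pair we have $a\ge r(\lambda)$ and $a\ge\mu_n$. With $|y|=\sum_iy_i$, define
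$$
D(\mu,k)=|y|+(p-1)k+\sum_{i=2}^{n-1}(p^{i-1}-1)\mu_i+(p^{n-1}-1)a+p_n-n.
$$

\begin{proposition}\label{molien}
Let $n\ge2$, $\lambda_n\le p-2$ and $h(\lambda)\ge(n-2)(p-1)$. Then $d_c(\lambda)$ is at least the minimum of $D(\mu,k)$ over allowed pairs. If only one pair attains the minimum, and its $\mu$ is a permutation of $y$, then $L(\lambda)$ occurs at most once in that degree.
\end{proposition}

\begin{proof}
Extend scalars to $\overline{\mathbb F}_p$. Let $G=GL_n(\F)$ and $\St=L((p-1)\rho)$. The weight $-y$ is dominant; let $N$ be the dual of the simple rational module $L(-y)$. The module $L(\lambda)\otimes L(-y)$ has highest weight $(p-1)\rho$, and $\St$ is a Weyl module. So there is a nonzero map $\St\to L(\lambda)\otimes L(-y)$, and hence a surjection $\St\otimes N\to L(\lambda)$.

Let $Q$ be the summand of $\St\otimes N$ in the linkage class of $\lambda$. It is a projective $G$-module which maps onto $L(\lambda)$. So the multiplicity of $L(\lambda)$ in $\bP^d$ is at most $\dim\Hom_G(Q,\bP^d)$. By Brauer's formula and linkage,
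$$
{\rm ch}\,Q={\rm ch}\,\St\cdot\sum_{\mu\in\Omega}q(\mu)e^\mu,\qquad q(\mu)=\dim N_\mu .
$$
The function $q$ is symmetric, and $q(y)=1$.

The Steinberg character of $G$ is $\frac1{n!}\sum_{\pi}\sgn(\pi)\,{\rm Ind}_{T_\pi}^G1$, where $T_\pi$ is a maximal torus of type $\pi$ and $\pi$ runs over the permutations of $1,\ldots,n$ \cite[7.3, 7.14]{DL}. The character group of $T_\pi$ is the quotient of $\Z^n$ by the image of the injective map $\nu\mapsto(p\nu_i-\nu_{\pi(i)})_i$. The weights of $\bP$ are the non-negative vectors, each with multiplicity one. Frobenius reciprocity therefore gives
$$
\sum_d\dim\Hom_G(Q,\bP^d)\,t^d=\frac1{n!}\sum_{\mu\in\Omega}\sum_{\nu\in\Z^n}q(\mu)\det E(\mu,\nu)\;t^{|y|+(p-1)\sum\nu_i}.
$$
Here $E(\mu,\nu)$ has $(i,j)$ entry $1$ if $a_i:=\mu_i+p\nu_i$ is at least $\nu_j$, and $0$ otherwise. A term vanishes if two entries of $\nu$ are equal, and it is unchanged when $\mu$ and $\nu$ are permuted together. So we may drop the factor $1/n!$ and sum over $\nu_1>\cdots>\nu_n$.

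Consider a nonzero term, and put $k=\nu_n$ and $a=a_n$. Each row of $E$ consists of zeros followed by ones, and the rows are distinct and nonzero. In particular $a_i\ge k$ for all $i$. From $a\ge k$ and $\mu_n\le y_n\le p-2$ we get $k\ge0$, so $(\mu,k)$ is allowed. Every $a_i$ is now non-negative, and so $a_i\ge r=r(\lambda)$.

The last two columns of $E$ differ, so some $a_i$ is less than $\nu_{n-1}$. Hence $\nu_{n-1}\ge r+1$. For $i<n$ it follows that
$$
a_i-\nu_i=\mu_i+(p-1)\nu_i\ge y_1+(p-1)(r+1)=h(\lambda)-(n-2)(p-1)\ge0.
$$
Thus the first $1$ in row $i$ is in column $i$ or earlier, for every $i$. As the rows are distinct, it is in column $i$. Hence $\det E=1$, and
$$
\nu_{i-1}\ge\mu_i+p\nu_i+1\qquad(2\le i\le n).
$$
These inequalities give
$$
(p-1)\sum_{i<n}\nu_i\ge(p^{n-1}-1)(a+1)+\sum_{i=2}^{n-1}(p^{i-1}-1)(\mu_i+1).
$$
So the degree of the term is at least $D(\mu,k)$. For given $\mu$ and $k$, equality holds for at most one $\nu$. Both statements follow.
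\end{proof}

\section{Freeness over finite subalgebras}\label{free}

For $n\ge2$, let $B_n$ be the sub-Hopf algebra of $\A$ spanned by the Milnor basis elements $P(m_1,\ldots,m_{n-2})$ with $m_t<p^{n-1-t}$. Thus $B_2=\F$ and $B_3=\F[P^1]/(P^1)^p$. The algebra $B_n$ satisfies Poincar\'e duality. Its top class is $P(p^{n-2}-1,\ldots,p-1)$, of degree
$$
\tau_n=\sum_{t=1}^{n-2}(p^t-1)(p^{n-1-t}-1)=(n-2)p^{n-1}-2p_{n-1}+n.
$$

Let $P^s_t=P(0,\ldots,0,p^s)$, with $p^s$ in the $t$th place. It lies in $B_n$ if and only if $s+t\le n-2$, and $(P^s_t)^p=0$ if $s<t$. We use the following odd primary form of the theorem of Adams and Margolis \cite{MP,MillerW}. A graded $B_n$-module which is bounded below is free if it is free over $\F[P^s_t]/(P^s_t)^p$ for every $P^s_t\in B_n$ with $s<t$.

\begin{proposition}\label{isfree}
If $h(\lambda)\ge(n-2)(p-1)$, then $\bP e$ is a free $B_n$-module.
\end{proposition}

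\begin{proof}
Fix $s<t$ with $l=s+t\le n-2$, and put $\partial=P^s_t$. For a module $X$ over $\F[\partial]/\partial^p$ put ${\cal H}(X)=\ker\partial/{\rm im}\,\partial^{p-1}$. This vanishes exactly when $X$ is free.

Regard $\bP$ as generated by the elements $u_{ij}=x_i^{p^j}$ with $0\le j\le l$. Give $u_{ij}$ weight $2$ if $j<s$ and weight $1$ if $j\ge s$, and filter $\bP$ increasingly by weight. Replacing $u_{ij}^p$ by $u_{i,j+1}$ lowers the weight. Hence, as $M_n$-modules,
$$
{\rm gr}\,\bP\cong\bT^{\otimes l}\otimes\bP,
$$
with one tensor factor for each $j$.

The operation $\partial$ is the coefficient of $\zeta^{p^s}$ in the substitution $x_i\mapsto x_i+\zeta x_i^{p^t}$. This sends $u_{ij}$ to $u_{ij}+\zeta^{p^j}u_{i,j+t}$, so only $j\le s$ can contribute. Replacing $u_{ij}$ by $u_{i,j+t}$ lowers the weight when $j<s$, because $j+t>s$. So $\partial$ acts on ${\rm gr}\,\bP$ as the derivation $u_{is}\mapsto u_{il}$. Consequently
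$$
{\cal H}({\rm gr}\,\bP)\cong\bT^{\otimes(l-1)}\otimes{\cal H}(\bT\otimes\bP).
$$
We let the algebraic group $GL_n$ act in the standard way on every tensor factor. This commutes with the derivation, so the right hand side is a polynomial module.

The weight space $(k_1,\ldots,k_n)$ of $\bT\otimes\bP$ is a tensor product of Jordan blocks for $\partial$ of sizes $\min(k_i+1,p)$. It is free if some $k_i\ge p-1$. So the weights of ${\cal H}(\bT\otimes\bP)$ have entries at most $p-2$. Every polynomial factor $L(\nu)$ of ${\cal H}({\rm gr}\,\bP)$ therefore has
$$
\nu_1\le l(p-1)-1<(n-2)(p-1).
$$
It is also a polynomial factor of $\bP^{\otimes(l+1)}$. The character of this module is a sum of $\chi(\kappa)$ in which $\kappa$ has at most $l+1\le n-1$ parts, and so $r(\nu)=0$ by linkage. Thus $h(\nu)<h(\lambda)$.

By Lemma \ref{mono}, $L(\lambda)$ is not a factor of ${\cal H}({\rm gr}\,\bP)$. Hence $({\rm gr}\,\bP)e$ is free over $\F[\partial]/\partial^p$, and so is $\bP e$.
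\end{proof}

\begin{proposition}\label{upper}
Let $\lambda$ have at most $n$ parts. If $h(\lambda)\ge(n-2)(p-1)$ and $r(\lambda)=y_j$ for some $j$, then $w(\lambda')\in H_{d^*(\lambda)}$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, $d^*(\lambda)$ is the degree of $w(\lambda')$.

Suppose first that $j=n$. The action of $B_n$ is given by (\ref{total}) with $\xi_0=1$, modulo the relations $\xi_t^{p^{n-1-t}}=0$ for $1\le t\le n-2$ and $\xi_t=0$ for $t>n-2$. So it can replace $x^{p^i}$ by $x^{p^{i+t}}$, with $t\ge1$, only when $i+t\le n-2$. It follows that $w(n)$ is invariant, and that $B_nw(k)$ vanishes above degree $p^{n-2}+\cdots+p^{n-1-k}$ when $k<n$. By the Cartan formula, $B_nw(\lambda')$ vanishes above degree
$$
p^{n-1}\lambda_n+\sum_{i=1}^{n-1}p^{n-1-i}\lambda_i=d^*(\lambda)+\tau_n .
$$
The equality follows from $\lambda_i=y_i+(p-1)(n-i)$ and
$$
(p-1)\sum_{i=1}^{n-1}(n-i)p^{n-1-i}=(n-1)p^{n-1}-p_{n-1}=\tau_n+p_n-n.
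$$

By Proposition \ref{isfree} we can write $w(\lambda')=\sum_\alpha\theta_\alpha f_\alpha$, where the $f_\alpha$ belong to a homogeneous $B_n$-basis of $\bP e$ and $0\ne\theta_\alpha\in B_n$. For each $\alpha$, some left multiple of $\theta_\alpha$ is the top class. So $B_nw(\lambda')$ is nonzero in degree $\deg f_\alpha+\tau_n$. Hence $\deg f_\alpha\le d^*(\lambda)$, as required.

Now suppose that $j<n$. Then $y_{n-1}\ge0$, that is, $\lambda_{n-1}\ge p-1$. So $\lambda=\lambda_{(1)}+\lambda^-$, where $\lambda_{(1)}=((p-1)^{n-1},\lambda_n)$ and $\lambda^-$ has at most $n-1$ parts. In $n-1$ variables, $\lambda^-$ has sequence $(y_1,\ldots,y_{n-1})$, the same value of $r$, and $h(\lambda^-)=h(\lambda)-(p-1)$. By induction, $w((\lambda^-)')\in H_{d^*(\lambda^-)}$.

Put $a=(n-1)(p-1)+\lambda_n$. The highest weight of $\bT^a$ is $\lambda_{(1)}$, so $w(\lambda_{(1)}')\in C^a$ by Lemma \ref{coeff}. We have $w(\lambda')=w(\lambda'_{(1)})\,w((\lambda^-)')$, and (\ref{dstar}) gives $d^*(\lambda)=a+p\,d^*(\lambda^-)$. Proposition \ref{product} completes the induction.
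\end{proof}

\section{Proof of the first occurrence theorem}\label{prooffirst}

We recall two facts from \cite[Section 4]{MW}. If $\lambda$ is $\bT$-regular, then $\gamma=\beta$. Moreover, every partition whose successive nonzero parts differ by at least $p-1$ is the sequence $\beta$ of a $\bT$-regular partition.

\begin{proof}[Proof of Theorem \ref{first}{\rm(i)}]
Let $L(\lambda)$ be a factor of $\bT^\omega$. Under either hypothesis, Corollary \ref{tailbound} gives $S_k(\omega)\ge S_k(\gamma)$ for all $k$. By (\ref{tails}), $d(\omega)\ge d(\gamma)$, with equality only for $\omega=\gamma$. The result follows from (\ref{gr}), Lemma \ref{mull}, Theorem \ref{main} and Lemma \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}{\rm(ii)}]
Let $(\mu,k)$ be allowed. For $2\le i\le n-1$ put
$$
U_i=\mu_i+\cdots+\mu_{n-1},\qquad U_i^*=z_1+\cdots+z_{n-i}.
$$
The sum of any $c$ entries of $\mu$ is at least $y_1+\cdots+y_c$. If $n-i<j$, this gives $U_i\ge U_i^*$. If $n-i\ge j$, it gives $U_i+\mu_n\ge U_i^*+r$. Since $a\ge r$ and $a\ge\mu_n$, in both cases $U_i\ge U_i^*-(a-r)$.

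Put $\mu^*=(z_{n-1},\ldots,z_1,r)$, so that $D(\mu^*,0)=d^*(\lambda)$. We have
$$
\sum_{i=2}^{n-1}(p^{i-1}-1)\mu_i=\sum_{i=2}^{n-1}(p^{i-1}-p^{i-2})U_i,
$$
and therefore
$$
D(\mu,k)\ge d^*(\lambda)+(p-1)k+(p^{n-1}-p^{n-2})(a-r).
$$
If $D(\mu,k)=d^*(\lambda)$, then $k=0$, $\mu_n=r$ and $U_i=U_i^*$ for all $i$, so that $\mu=\mu^*$. The result follows from Propositions \ref{molien} and \ref{upper} and Lemma \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}{\rm(iii)}]
By (i) and (\ref{gamman}), we may assume that $n=3$, that $r=r(\lambda)\ge1$, and that $\lambda$ is not $\bT$-regular. Then $h(\lambda)\ge p-1$. There are three cases.

\medskip\noindent{\em Case 1: $\lambda_2\le p-2$ and $r=\lambda_3$.} Part (ii) applies with $j=3$, and it gives $d_c(\lambda)=\lambda_2-1+p(\lambda_1+2)+p^2(\lambda_3-1)$.

\medskip\noindent{\em Case 2: $\lambda_2\le p-2$ and $r<\lambda_3$.} Here $\lambda=(r+p-2,b,c)$ with $r<c\le b\le p-2$, and $y=(r-p,\,b+1-p,\,c)$. We show that $d_c(\lambda)=d_0$, where $d_0=b-1+pc+p^2r$.

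Let $(\mu,k)$ be allowed. The entries of $\mu$ have the distinct residues $r<c<b+1$ in some order, and $\mu_2\ge r-p$. If $a=r$, then $\mu_2\not\equiv r$, and so $\mu_2\ge c-p$. Otherwise $a\ge c$. In both cases
$$
D(\mu,k)\ge|y|+(p-1)(c-p)+(p^2-1)r+p^2+p-2=d_0 .
$$
So $d_c(\lambda)\ge d_0$ by Proposition \ref{molien}.

Xu's algorithm gives $\gamma=(c+p-2,b,r)$. Let $v$ be as in the proof of Theorem \ref{main}. Its class in (\ref{gr}) lies in $\bT^\gamma e$. The derivation $P^1$ sends the summand $\bT^\omega$ of (\ref{gr}) to $\bT^{(\omega_1-1,\omega_2+1,\omega_3,\ldots)}$. Put $l=\gamma_1-\gamma_2+1=p-(b+1-c)$. The class of $(P^1)^lv$ lies in $\bT^{(\gamma_2-1,\gamma_1+1,\gamma_3)}e$, which is zero by Lemma \ref{mull}. Since $F_{|\lambda|-1}e=0$, we have $(P^1)^lv=0$.

By Proposition \ref{isfree}, $\bP e$ is free over $\F[P^1]/(P^1)^p$. Hence $v=(P^1)^{b+1-c}f$ for some $f$ of degree $d(\gamma)-(p-1)(b+1-c)=d_0$. Thus $w(\lambda')\in\A f$, so $d_c(\lambda)=d_0$ and $L(\lambda)$ is linked.

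\medskip\noindent{\em Case 3: $\lambda_2\ge p-1$.} Since $\lambda$ is not $\bT$-regular, $\lambda=(a+p-1,b+p-1,c)$ with $1\le b\le a\le p-2$ and $b\le c\le p-1$. Then $r=b$. After $b$ steps, Xu's algorithm reaches the $\bT$-regular partition $(a-b+p-1,p-1,c-b)$, and so $\gamma=(2p-2+c,a,b)$.

Let $L(\lambda)$ be a factor of a polynomial factor $L(\nu)$ of $\bT^\omega$. By Corollary \ref{tailbound}, $S_k(\omega)\ge S_k(\gamma)$ for $k=0,1$. Put $S=S_2(\omega)$. Then $\nu_1\le2(p-1)+S$. Also $L(\nu)$ appears in some $\chi(\kappa)$ with $\kappa$ dominating the rearrangement of $\omega$, so that $r(\nu)\le\kappa_3\le S$. By Lemma \ref{mono},
$$
a+(p-1)(b+1)=h(\lambda)\le h(\nu)\le2(p-1)+pS .
$$
Hence $pS\ge a+(p-1)(b-1)>p(b-1)$, and so $S\ge b$. By (\ref{tails}), $d(\omega)\ge d(\gamma)$. So $d_c(\lambda)=d_m(\lambda)$, and Theorem \ref{main} shows that $L(\lambda)$ is linked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
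For $\lambda=(k^n)$ the residues of $\lambda+\rho$ are $k+n-1,\ldots,k$. So $r=k=y_n$ and $h(\lambda)=pk\ge(n-2)(p-1)$, and Theorem \ref{first}(ii) applies. As in the proof of Proposition \ref{upper}, $d^*(\lambda)=kp_n-\tau_n$. The polynomial $w(n)^k$ is an invariant element of the free $B_n$-module $\bP e$, and so it lies in the image of the top class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asym}]
The hypotheses of Proposition \ref{molien} hold. For an allowed pair,
$$
D(\mu,k)=\sum_{i=1}^{n-1}p^{i-1}\mu_i+(a-k)+(p^{n-1}-1)a+p_n-n .
$$
The lower bound follows from $\mu_i\ge-(n-1)(p-1)$, $a\ge k$, $a\ge r$ and $p_n-n\ge p^{n-1}-1$. For the upper bound, (\ref{gamman}) gives $d(\gamma)\le p^{n-1}r+p^{n-2}|\lambda|$, and $|\lambda|\le\frac12n(n+1)(p-1)$. For the last statement, take the partitions with $\lambda_n\le p-2$ and $r\ge\sqrt p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conj}]
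If $\lambda$ is $\bT$-regular, then $d_c(\lambda)=d(\gamma)=d(\beta)$ by Theorem \ref{first}(i).

Conversely, suppose that $d_c(\lambda)=d(\beta)$. By Corollary \ref{tailbound} and (\ref{tails}), $L(\lambda)$ is a factor of $\bT^\beta$. It is a polynomial factor, since $|\beta|=|\lambda|$. So $S_k(\beta)\ge S_k(\gamma)$ for all $k$ by Lemma \ref{mull}. Corollary \ref{tailbound} with $\omega=\gamma$ gives the opposite inequalities, and hence $\gamma=\beta$.

As $\lambda$ is column $p$-regular, successive nonzero parts of $\beta$ differ by at least $p-1$. So $\beta=\gamma(\lambda^*)$ for some $\bT$-regular partition $\lambda^*$. The Mullineux map is a bijection, and therefore $\lambda=\lambda^*$.
\end{proof}

\end{document}
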